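# Collisional losses in a dark-state lattice: a closed-form rate for correlated bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the collisional loss rate of bosons in the subwavelength lattice formed by the dark state of a Λ system. To leading order in the adiabatic parameter, the loss is a complex, position-dependent shift of the inverse scattering length, proportional to the dark-state potential. The result is nonperturbative in the interaction and includes the detuning and the excited-state linewidth. A correlated many-body state enters only through its contact. On resonance the rate falls with the Rabi frequency as $\Omega^{-1/2}$. Raising the detuning together with the intensity improves this to $\Omega^{-2}$, or to $\Omega^{-3}$ without spontaneous emission. We evaluate the rate for the superfluid and the Mott insulator, and show that a small mismatch of scattering lengths leads to an optimal laser intensity.

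## I. Introduction

An atom that follows the position-dependent dark state of a Λ system feels a geometric potential [1]. With a strong standing wave on one transition and a weak uniform field on the other, this potential is a comb of barriers much narrower than the optical wavelength [2,3]. Such a lattice has been realized with fermionic ytterbium [4]. Dark-state lattices have also been proposed for topological bands [5] and for soliton arrays in condensates [6]. One bright state lies far below the dark state, so a Bose gas can decay through collisions.

Kubala and Łącki [7] estimated this decay. They applied Fermi's Golden Rule (FGR) to two-atom eigenstates of the Bose-Hubbard model and summed numerically over final states. Their fitted exponents for the dependence on the Rabi frequency are $-0.61$ and $-0.89$, depending on the transverse trap. They left two problems open: the loss from correlated states such as the Mott insulator, and a multichannel treatment leading to a complex coupling constant.

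Several related results are known. Collisions relax the spin of a classical gas in an inhomogeneous magnetic field [8]. Collisions of uniformly Raman-dressed atoms have been observed [9], and their decay rate has been calculated from a two-body $T$ matrix [10]. Unequal scattering lengths modify the scattering of Rabi-coupled atoms and cause inelastic collisions [11–13]. A given complex scattering length produces a loss proportional to Tan's contact [14–16]. The contact also fixes the high-frequency tail of the spin conductivity [17,18], through the same two-body integral that appears below. These works do not give the rate for a correlated gas in a dark-state lattice.

In this work we address both problems of Ref. [7]. With $\hbar=1$, we find that dark-state atoms interact with the scattering length

$$
\frac{1}{a_{\rm eff}(x)}=\frac1a+\frac{4m}{3}V_{na}(x)\,\mathcal L(x),\qquad
\mathcal L=\frac1{\kappa_+}+\frac1{\kappa_-}-\frac1{\kappa_++\kappa_-}.
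\tag{1}
$$

Here $V_{na}$ is the dark-state potential and $\kappa_\pm=\sqrt{mE_\pm}$, where $E_\pm(x)$ are the complex bright-state energies. A state with contact density $\mathcal C$ therefore has the collisional decay rate

$$
\Gamma_2=\frac1{3\pi}\int d^3R\;\mathcal C(\mathbf R)\,V_{na}(X)\,\mathrm{Im}\,\mathcal L(X).
\tag{2}
$$

Section II defines the model and the small parameter. Equations (1) and (2) are derived in Secs. III A–III C and checked by two other methods in Sec. III D. Sections III E–III G treat the Bose-Hubbard regime, the detuning and more general interactions. Section III H compares with Ref. [7], and Sec. IV concludes. The derivation is a matched asymptotic expansion. Its error estimates come from power counting and are not rigorous bounds.

## II. Model

We consider $N$ bosons with internal states $g_1,g_2,e$ and the Hamiltonian

$$
H=\sum_i\Big[-\frac{\nabla_i^2}{2m}+V_{\rm tr}(\mathbf r_i)+H_a(x_i)\Big]+\sum_{i<j}v(r_{ij}),
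\tag{3}
$$

where $V_{\rm tr}=\frac12m\omega_\perp^2(y^2+z^2)$.

*The atom-light coupling.* As in Refs. [2,7],

$$
H_a=\tfrac12\big[\Omega_c(x)|e\rangle\langle g_1|+\Omega_p|e\rangle\langle g_2|+{\rm h.c.}\big]-\tilde\Delta|e\rangle\langle e|,
\tag{4}
$$

with $\tilde\Delta=\Delta+i\Gamma_e/2$, $\Omega_c=\tilde\Omega_c\sin kx$ and $\Omega_p=\epsilon\tilde\Omega_c$. The recoil energy is $E_R=k^2/2m$ and the lattice spacing is $d=\pi/k$.

*The interaction.* The potential $v$ is independent of the internal states and has scattering length $a$. We take its range to zero, which gives the model of Ref. [7]. Both restrictions are relaxed in Sec. III G.

### A. Decomposition of $H_a$

Let $\Omega=(\Omega_c^2+\Omega_p^2)^{1/2}$ and $\tan\theta=\Omega_c/\Omega_p$. The dark state and the coupled ground state are

$$
|D\rangle=\cos\theta|g_1\rangle-\sin\theta|g_2\rangle,\qquad
|C\rangle=\sin\theta|g_1\rangle+\cos\theta|g_2\rangle .
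$$

They satisfy $\partial_x|D\rangle=-\theta'|C\rangle$ and $\partial_x|C\rangle=\theta'|D\rangle$. In the local basis $\{D,C,e\}$, the one-particle Hamiltonian is exactly

$$
-\frac{\nabla^2}{2m}+V_{\rm tr}+V_{na}\big(1-|e\rangle\langle e|\big)+H_b+w\,\sigma ,
\tag{5}
$$

where

$$
\begin{aligned}
V_{na}&=\frac{\theta'^2}{2m}=E_R\frac{\epsilon^2\cos^2kx}{(\epsilon^2+\sin^2kx)^2},&
w&=\frac{2\theta'\partial_x+\theta''}{2m}=-w^\dagger,\\
H_b&=\frac\Omega2\big(|e\rangle\langle C|+|C\rangle\langle e|\big)-\tilde\Delta|e\rangle\langle e|,&
\sigma&=|C\rangle\langle D|-|D\rangle\langle C| .
\end{aligned}
\tag{6}
$$

The change of basis leaves $v$ unchanged. The interaction therefore has no matrix element between dark and bright states, as is known for dressed atoms [19]. The only way out of the dark channel is the velocity-dependent term $w\sigma$.

The block of $H$ with all atoms dark is

$$
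H_D=\sum_i\Big[-\frac{\nabla_i^2}{2m}+V_{\rm tr}(\mathbf r_i)+V_{na}(x_i)\Big]+\sum_{i<j}v(r_{ij}).
\tag{7}
$$

It depends on $\epsilon$, but not on the overall intensity or on $\tilde\Delta$.

### B. Bright channels and the small parameter

The eigenstates $B_\pm$ of $H_b$ have energies $E_\pm$ and weights $Z_\pm$ in $|C\rangle$:

$$
E_\pm=\tfrac12\Big(-\tilde\Delta\pm\sqrt{\tilde\Delta^2+\Omega^2}\Big),\qquad
Z_\pm=\frac{\mp E_\mp}{E_+-E_-}.
\tag{8}
$$

For any function $f$, $\langle C|f(H_b)|C\rangle=\sum_\pm Z_\pm f(E_\pm)$. We choose the root $\kappa_\pm=\sqrt{mE_\pm}$ with ${\rm Re}\,\kappa_\pm\ge0$ and ${\rm Im}\,\kappa_\pm\le0$. For $\Gamma_e=0$ this gives $\kappa_-=-iq$, where $q=\sqrt{m|E_-|}$ is the relative momentum released in a collision $DD\to DB_-$.

Let $\kappa$ be the smallest value of $|\kappa_\pm|$. Let $\ell$ be the shortest length on which the laser fields or the dark wave function vary, apart from the singularity at contact. The expansion parameter is

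$$
\eta=\frac1{\kappa\ell}\ll1 .
\tag{9}
$$

For $\ell=\epsilon/k$ and $\tilde\Delta=0$, one has $\eta=2(E_R/\epsilon^3\tilde\Omega_c)^{1/2}$. We make three further assumptions.

1. The fast products of a collision do not return, so they obey outgoing boundary conditions.
2. Configurations with three atoms within a distance $1/\kappa$ are neglected. They belong to three-body loss.
3. No other pair channel, with threshold $E_\nu$, is at an $s$-wave resonance, meaning $|1/a-\sqrt{mE_\nu}|\ll\kappa$. This excludes $\kappa_+a\approx1$, for example. It also excludes $\kappa|a|\gg1$ when $\tilde\Delta\approx0$, where the $B_+B_-$ and $DD$ thresholds coincide.

## III. Interacting system

### A. Energy shift of a dark state

Let $\Psi_0$ be a normalized eigenstate of $H_D$ with energy $E_0$. Let $\Psi$ be the corresponding decaying state of $H$, with energy $E$ and decay rate $-2\,{\rm Im}\,E$. Denote its all-dark component by $\Psi_D$, and the component with only atom $i$ in $C$ by $\Psi_C^{(i)}$.

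The all-dark projection of the Schrödinger equation is $(E-H_D)\Psi_D=-\sum_iw_i\Psi_C^{(i)}$. Its overlap with $\Psi_0$ gives the exact relation

$$
(E-E_0)\langle\Psi_0|\Psi_D\rangle=\sum_i\big\langle w_i\Psi_0\big|\Psi_C^{(i)}\big\rangle .
\tag{10}
$$

To leading order $\Psi_D=\Psi_0$, so only $\Psi_C^{(i)}$ is needed.

Where atom $i$ is much farther than $1/\kappa$ from all others, the source $w_i\Psi_0$ is smooth and $H_b$ dominates the remaining terms. The local response is then

$$
\Psi_C^{(i)}=-G(x_i)\,w_i\Psi_0,\qquad
G=\sum_\pm\frac{Z_\pm}{E_\pm}=\frac{4\tilde\Delta}{\Omega^2}.
\tag{11}
$$

This fails when two atoms meet. Write $\mathbf r=\mathbf r_1-\mathbf r_2$ and $\mathbf R=(\mathbf r_1+\mathbf r_2)/2$, with $x$ components $\xi$ and $X$. For $r\ll\ell$,

$$
\Psi_0\simeq\phi(r)\,\mathcal A(\mathbf R;\mathbf r_3,\dots,\mathbf r_N),\qquad \phi=\frac1r-\frac1a .
\tag{12}
$$

Here $\phi$ is the zero-energy solution of $h_r=-\nabla_r^2/m+v$. Since $w_1\Psi_0\propto r^{-2}$, inserting Eq. (11) into Eq. (10) would give a divergent integral.

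The strength of the singularity defines the contact density,

$$
\mathcal C(\mathbf R)=16\pi^2N(N-1)\int|\mathcal A|^2\,d^3r_3\cdots d^3r_N .
\tag{13}
$$

We use two standard properties of it [14,15]. A small change of $1/a$ shifts the energy by

$$
\delta E=-\frac1{8\pi m}\int d^3R\;\mathcal C\,\delta(1/a).
\tag{14}
$$

For weak interactions, $\mathcal C=16\pi^2a^2\langle\hat\psi^{\dagger2}\hat\psi^2\rangle$.

### B. Two atoms at short distance

In the region $r\sim1/\kappa$ we have $\nabla_r\sim\kappa$, while $\nabla_R$ and $\theta'$ are at most of order $1/\ell$. We substitute $x_{1,2}=X\pm\xi/2$ into Eq. (5) and order the terms in powers of $\eta$, relative to $\kappa^2/m$:

$$
\begin{aligned}
H^{(0)}&=h_r+H_{b,1}(X)+H_{b,2}(X),\\
H^{(1)}&=\frac{\theta'(X)}m(\sigma_1-\sigma_2)\,\partial_\xi+\frac\xi2\big[H_{b,1}'(X)-H_{b,2}'(X)\big].
\end{aligned}
\tag{15}
$$

The center-of-mass motion, the trap, $V_{na}$ and $E$ enter at order $\eta^2$. So does the motion of the other atoms, which stay dark.

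The zeroth-order solution is $\mathcal A\phi|DD\rangle$. The second term of $H^{(1)}$ annihilates it, and the first gives

$$
H^{(1)}\mathcal A\phi|DD\rangle=\frac{\theta'\mathcal A}{m}\,\partial_\xi\phi\,\big(|CD\rangle-|DC\rangle\big).
$$

This source is a $p$ wave with an antisymmetric internal state. Inverting $H^{(0)}$ yields

$$
\Psi_C^{(1)}=-\Psi_C^{(2)}=-\frac{\theta'\mathcal A}m\sum_\pm Z_\pm\chi_\pm,\qquad
(h_r+E_\pm)\chi_\pm=\partial_\xi\phi .
\tag{16}
$$

A contact interaction does not act on a $p$ wave, and $\partial_\xi\phi=\partial_\xi(1/r)$. Hence $\chi_\pm$ does not depend on $a$. Using $(-\nabla^2+\kappa_\pm^2)\big[(1-e^{-\kappa_\pm r})/r\big]=\kappa_\pm^2/r$, the solution that is bounded at the origin and decaying or outgoing at large $r$ is

$$
\chi_\pm=\frac m{\kappa_\pm^2}\,\partial_\xi\frac{1-e^{-\kappa_\pm r}}r .
\tag{17}
$$

Its nonexponential part reproduces Eq. (11), so the two regions match.

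We now integrate Eq. (10) over the ball $r<r_1$, with $1/\kappa\ll r_1\ll\ell$. The angular average of $\xi^2/r^2$ is $1/3$, and the radial integrand is a total derivative:

$$
\int_{r<r_1}d^3r\,(\partial_\xi\phi)\chi_\pm=\frac{4\pi m}3\Big[\frac1{\kappa_\pm}-\frac{1-e^{-\kappa_\pm r_1}}{\kappa_\pm^2r_1}\Big].
\tag{18}
$$

The exponential decays or oscillates rapidly, and it drops out when the cut at $r_1$ is made smooth. Adding the equal terms $i=1,2$, the ball contributes

$$
-\frac{8\pi\theta'^2|\mathcal A|^2}{3m}\Big[\sum_\pm\frac{Z_\pm}{\kappa_\pm}-\frac{G}{mr_1}\Big]
\tag{19}
$$

per unit volume of the remaining coordinates.

The exterior contributes $-\sum_i\int G|w_i\Psi_0|^2$. Its divergent part is $-8\pi G\theta'^2|\mathcal A|^2/(3m^2r_1)$, which cancels the $r_1$ dependence of Eq. (19). Finally, Eq. (8) gives

$$
\sum_\pm\frac{Z_\pm}{\kappa_\pm}=\frac{\kappa_+^3-\kappa_-^3}{\kappa_+\kappa_-(\kappa_+^2-\kappa_-^2)}=\mathcal L .
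\tag{20}
$$

### C. The loss rate

Summing over the $N(N-1)/2$ pairs and using Eq. (13), we obtain

$$
E-E_0=-\sum_i{\rm f.p.}\!\int G(x_i)|w_i\Psi_0|^2-\frac1{8\pi m}\int d^3R\;\mathcal C\;\frac23\theta'^2\mathcal L .
\tag{21}
$$

Here f.p. denotes the finite part left after removing the $1/r_1$ divergence.

The first term gives the spontaneous-emission rate $\Gamma_1=4\Gamma_e\sum_i{\rm f.p.}\int|w_i\Psi_0|^2/\Omega^2$. This is the single-particle loss of Ref. [2], evaluated in the interacting state.

Comparison of the second term with Eq. (14) gives $\delta(1/a)=\frac23\theta'^2\mathcal L$, which is Eq. (1). Its imaginary part gives Eq. (2). The rate is linear in $\mathcal C$, so it also applies to thermal mixtures.

*Accuracy.* A term of order $\eta^n$ in the expansion (15) has parity $(-1)^n$ under $\xi\to-\xi$. Odd orders therefore drop out of the energy, and the next correction is smaller by $\eta^2$. In particular, states with two bright atoms are reached with amplitude $O(\eta^2)$, so they affect only this correction.

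For $\kappa|a|\ll1$ the constant $-1/a$ dominates $\phi$, and second-order sources such as $\theta''\mathcal A\phi$ might appear important. However, $h_r\phi=0$, so the response to any source proportional to $\phi$ is the local response (11). It emits no wave and is already contained in the first term of Eq. (21). The expansion thus remains valid for small $a$.

*Dependence on intensity.* For $\Gamma_e=0$ we have ${\rm Im}\,\mathcal L=Z_-/q$, and each event removes two atoms from the band. On resonance,

$$
\Gamma_2=\frac1{3\pi}\int d^3R\;\frac{\mathcal C(\mathbf R)\,V_{na}(X)}{\sqrt{2m\,\Omega(X)}} .
\tag{22}
$$

At fixed $\epsilon$, the Hamiltonian $H_D$ is independent of the intensity, and so is $\mathcal C$. Consequently $\Gamma_2\propto\tilde\Omega_c^{-1/2}$ for every such many-body state. Since $\Gamma_1\propto\tilde\Omega_c^{-2}$, collisions dominate at high intensity.

*Other geometries.* For complex Rabi frequencies depending on all coordinates, $\theta'\partial_\xi$ is replaced by $-\langle C|\nabla D\rangle\cdot\nabla_r$. The Berry connection does not act on $|DD\rangle$ at first order, because it is the same for both atoms. Equations (1) and (2) then hold with $V_{na}=|\langle C|\nabla D\rangle|^2/2m$, provided $\Omega$ does not vanish.

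### D. Two independent checks

*The $T$ matrix.* For $\theta=k_0x$ and constant $\Omega$, the Hamiltonian (5) is translation invariant and the two-body problem is solvable [10]. At zero total momentum and at the dark threshold,

$$
T^{-1}=\frac m{4\pi a}-\Pi,\qquad
\Pi=\int\frac{d^3p}{(2\pi)^3}\Big[\mathcal G(\mathbf p)+\frac m{p^2}\Big],
$$

where $\mathcal G$ is the propagator of the noninteracting pair. The coupling $ik_0p_x(\sigma_1-\sigma_2)/m$ is odd in $p_x$, so it first contributes at second order:

$$
\Pi_{DD}=-2mk_0^2\sum_\pm Z_\pm\int\frac{d^3p}{(2\pi)^3}\frac{p_x^2}{p^4(p^2+\kappa_\pm^2)}=-\frac{mk_0^2}{6\pi}\mathcal L .
\tag{23}
$$

Off-diagonal elements of $\Pi$ affect $T_{DD}$ only at order $k_0^4$. Thus $T_{DD}^{-1}=(m/4\pi)(1/a+\frac23k_0^2\mathcal L)$. This confirms both the real and the imaginary part of Eq. (1), to all orders in $a$.

*The FGR sum over transverse modes.* Take $\Gamma_e=0$ and weakly interacting atoms in the lowest transverse mode. Their one-dimensional coupling is $g=2\omega_\perp a$, and we write $n_2(x)=\langle\hat\psi^{\dagger2}\hat\psi^2\rangle$ for the one-dimensional field. Since $\int\mathcal C\,dy\,dz=8\pi m\omega_\perp a^2n_2$, Eq. (2) becomes

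$$
\Gamma_2=\frac{g^2}{3\omega_\perp}\int dx\;n_2\,\theta'^2\,\frac{Z_-}q .
\tag{24}
$$

To obtain this from the FGR, treat the final states locally as plane waves. By first-order perturbation theory in $w\sigma$, a $B_-$ state of momentum $p$ has a dark component of modulus $\sqrt{Z_-}\,|\theta'p|/q^2$. For two slow atoms in a length $L$, the matrix element is this number times $\sqrt2g/L$, and $n_2=2/L^2$.

Only the axially symmetric levels of the relative transverse motion are reached. They have excitation energy $2n\omega_\perp$ and equal amplitude at contact. Energy conservation sets $|p|=q_n=(q^2-2nm\omega_\perp)^{1/2}$, and the rate into level $n$ is

$$
\Gamma^{(n)}=mg^2\int dx\;n_2\,\theta'^2Z_-\frac{q_n}{q^4}.
\tag{25}
$$

For $\omega_\perp\ll|E_-|$, the sum over open levels is $\sum_nq_n\simeq q^3/(3m\omega_\perp)$, which reproduces Eq. (24). A single level gives $\tilde\Omega_c^{-3/2}$, and the number of open levels grows as $\tilde\Omega_c$.

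### E. Losses in the Bose-Hubbard regime

We evaluate Eq. (24) in the lowest band for $\tilde\Delta=0$, $\epsilon\ll1$ and $U\ll E_R,\omega_\perp$. The Hubbard parameters are $U=3g/2d$ and $J=2\epsilon E_R/\pi^2$ [2]. Here $Z_-=1/2$ and

$$
q=q_c(\epsilon^2+\sin^2kx)^{1/4},\qquad q_c=\frac k2\sqrt{\tilde\Omega_c/E_R}.
$$

Inside well $j$, the field is $\hat\psi\simeq\sqrt{2/d}\,|\sin kx|\,c_j$, where $c_j$ annihilates an atom on that site. Near the barrier between wells $j$ and $j+1$, let $u/k$ be the distance from its center. The zero-energy solutions there are $\sqrt{\epsilon^2+u^2}$ and $\sqrt{\epsilon^2+u^2}\arctan(u/\epsilon)$ [2]. Matching them to the wells gives

$$
\hat\psi\simeq\sqrt{2/d}\,\sqrt{\epsilon^2+u^2}\;b_j(t),\qquad
b_j(t)=(1-t)c_j+tc_{j+1},
\tag{26}
$$

with $t=\frac12+\frac1\pi\arctan(u/\epsilon)$.

In both regions, the denominator of $\theta'^2$ cancels against $n_2$. Each well contributes the integral

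$$
I_1=\int_0^\pi\frac{\cos^2u}{\sqrt{\sin u}}\,du=B(\tfrac14,\tfrac32)\approx3.50,
$$

where $B$ is Euler's beta function. Each barrier contributes with the measure $(\epsilon^2+u^2)^{-1/4}du=\pi\sqrt\epsilon\,dt/\sin^{3/2}\pi t$. Together,

$$
\Gamma_2=\frac\gamma2\sum_j\Big[\langle n_j(n_j-1)\rangle+\frac{\pi\sqrt\epsilon}{I_1}\,{\rm f.p.}\!\int_0^1\frac{\langle b_j^{\dagger2}b_j^2\rangle}{\sin^{3/2}\pi t}\,dt+O(\epsilon)\Big],
\tag{27}
$$

$$
\gamma=\frac{32I_1}{27}\frac{\epsilon^2U^2}{\omega_\perp}\sqrt{\frac{E_R}{\tilde\Omega_c}}\approx4.14\,\frac{\epsilon^2U^2}{\omega_\perp}\sqrt{\frac{E_R}{\tilde\Omega_c}} .
\tag{28}
$$

The finite part removes the power divergences at $t=0,1$, which are already counted in the on-site term. To leading order in $\epsilon$, the loss amounts to $U\to U-i\gamma/2$.

*Superfluid.* For a condensate at zero quasimomentum with filling $\nu$, we have $b_j\to\sqrt\nu$. The finite part of $\int_0^\pi\sin^{-3/2}u\,du$ is $B(-\frac14,\frac12)\approx-2.40$. The rate per site is therefore

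$$
\tfrac12\gamma\nu^2\big(1-0.69\sqrt\epsilon\big).
\tag{29}
$$

For $\epsilon=0.1$, $\tilde\Omega_c=4\times10^4E_R$, $\omega_\perp=10E_R$ and $U=J$, Eq. (28) gives $\gamma\approx9\times10^{-9}E_R$.

*Mott insulator.* At unit filling and $J\ll U$, each bond carries two doublon-hole admixtures of amplitude $\sqrt2J/U$. Hence $\langle n_j(n_j-1)\rangle=8J^2/U^2$. The barrier term survives even without double occupancy, because $\langle b_j^{\dagger2}b_j^2\rangle=4t^2(1-t)^2+O(J/U)$. The rate per site is

$$
\frac\gamma2\Big[\frac{8J^2}{U^2}+c\sqrt\epsilon\Big],\qquad
c=\frac{4\pi}{I_1}\int_0^1\frac{t^2(1-t)^2}{\sin^{3/2}\pi t}\,dt\approx0.19 .
\tag{30}
$$

The omitted cross term, of order $\sqrt\epsilon J/U$, is smaller than this sum by a factor of order $\epsilon^{1/4}$.

Reference [7] anticipated a suppression by $8J^2/U^2$. Equation (30) shows that it operates only up to $U/J\approx6\epsilon^{-1/4}$. Beyond that value, atoms on neighboring sites collide inside the barrier, and the rate grows again as $U^2$.

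### F. Dependence on the detuning

For $\Gamma_e=0$, set $\Delta=\Omega\sinh s$. Then $E_\pm=\pm\frac12\Omega e^{\mp s}$ and

$$
{\rm Im}\,\mathcal L=\frac1{\sqrt{2m\Omega}}\;\frac{e^{-3s/2}}{\cosh s}.
\tag{31}
$$

This decreases monotonically with $\Delta$. At positive detuning, the open channel $B_-$ is mostly the excited state, which $w\sigma$ does not reach.

For $\Delta\gg\Omega,\Gamma_e$, we have $E_+\simeq\Omega^2/4\tilde\Delta$ and $E_-\simeq-\tilde\Delta$. Expanding $\mathcal L$ in $\kappa_+/\kappa_-$ gives

$$
{\rm Im}\,\mathcal L\simeq\frac1{|\kappa_+|}\Big[\Big(\frac\Omega{2\Delta}\Big)^3+\frac{\Gamma_e}{4\Delta}\Big].
\tag{32}
$$

Adiabaticity requires only that the gap $E_+$ remain large. One can therefore raise the detuning with the intensity, $\Delta\propto\tilde\Omega_c^2$, keeping $\kappa_+$, $\eta$ and $H_D$ fixed.

Along this path, the two terms of Eq. (32) fall as $\tilde\Omega_c^{-3}$ and $\tilde\Omega_c^{-2}$. The rate $\Gamma_1$ in Eq. (21) is independent of $\Delta$. Within this model, the total loss then falls as $\tilde\Omega_c^{-2}$, compared with $\tilde\Omega_c^{-1/2}$ on resonance.

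### G. Beyond the state-independent contact interaction

In this section $\Gamma_e=0$.

*Finite range.* Equation (16) holds for any state-independent potential of range $r_0\ll\ell$. The function $\phi$ is then its zero-energy solution, normalized to $1/r-1/a$ outside the range.

Let $u_q(r)$ be the regular $p$-wave radial solution with unit asymptotic amplitude. The energy-normalized solution is $\sqrt{m/\pi q}\,u_q$. The imaginary part of the integral (18) becomes

$$
\pi\big\langle\partial_\xi\phi\big|\delta(h_r-q^2/m)\big|\partial_\xi\phi\big\rangle=\frac{4\pi m}{3q}F(q),\qquad
F(q)=\Big|\int_0^\infty u_q\,r\phi'\,dr\Big|^2 .
\tag{33}
$$

The integrand of Eq. (2) is thus multiplied by $F(q)$. At zero range, $F=|\int_0^\infty j_1(\rho)\,d\rho|^2=1$.

For hard spheres of diameter $a$, we have $u_q=\sin(\rho+\varphi)/\rho-\cos(\rho+\varphi)$ with $\rho=qr$. The boundary condition is $\tan(qa+\varphi)=qa$. The integral in Eq. (33) has modulus $|\sin(qa+\varphi)|/qa$, so

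$$
F(q)=\frac1{1+q^2a^2}.
\tag{34}
$$

For this potential, the exponent crosses over from $-1/2$ to $-3/2$ at $qa\sim1$.

*Unequal scattering lengths.* Return to zero range, and let the ground-state scattering lengths $a_{11},a_{12},a_{22}$ differ slightly from $a$. They form a matrix $\hat a$, and the boundary condition at contact is $\Psi\to(1/r-\hat a^{-1})\vec{\mathcal A}$. The dark-state average is

$$
a_D=\langle DD|\hat a|DD\rangle=a_{11}\cos^4\theta+2a_{12}\sin^2\theta\cos^2\theta+a_{22}\sin^4\theta .
$$

As in a uniform Rabi-coupled gas [11–13], the mismatch emits an $s$ wave $\mathcal A_Se^{iqr}/r$ in the channel $|S\rangle=(|DB_-\rangle+|B_-D\rangle)/\sqrt2$. To first order, the boundary condition gives

$$
\mathcal A_S=\frac{\langle S|\hat a|DD\rangle}{a(1+iqa)}\,\mathcal A,\qquad
|\langle S|\hat a|DD\rangle|^2=\frac{Z_-}8(\partial_\theta a_D)^2 .
\tag{35}
$$

The second equality follows from $\partial_\theta|DD\rangle=-|CD\rangle-|DC\rangle$.

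The outgoing flux $8\pi q|\mathcal A_S|^2/m$ adds $q|\mathcal A_S/\mathcal A|^2$ to ${\rm Im}\,a_{\rm eff}^{-1}$. This wave does not interfere with the $p$ wave of Eq. (16), and other open channels only add flux. To leading order in $\eta$ and in the mismatch,

$$
{\rm Im}\,\frac1{a_{\rm eff}}\ \ge\ Z_-\Big[\frac{2\theta'^2}{3q}+\frac{(\partial_\theta\ln a_D)^2}8\,\frac q{1+q^2a^2}\Big]\ \ge\ \frac{Z_-\,|\partial_x\ln a_D|}{\sqrt{3(1+q^2a^2)}} .
\tag{36}
$$

The last step is the inequality between the arithmetic and geometric means. For $\Delta=0$ and $q|a|\ll1$, the bound is independent of the laser intensity.

In the lattice of Sec. III E, let $\mu=(a_{22}-a_{12})/a$. Inside a well, $(\partial_\theta\ln a_D)^2\simeq16\epsilon^2\mu^2/\sin^2kx$. Channels with two bright atoms are fed by $\langle CC|\hat a|DD\rangle\propto\sin^2\theta\cos^2\theta$, so their rate is smaller by $\epsilon^2$.

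With $I_2=\int_0^\pi\sin^{5/2}u\,du\approx1.44$ and $q_c|a|\ll1$, the on-site rate becomes

$$
\gamma\ \to\ \gamma\Big[1+\frac{3I_2}{4I_1}\,\mu^2\frac{\tilde\Omega_c}{E_R}\Big].
\tag{37}
$$

It has a minimum, with

$$
\tilde\Omega_c^{\rm opt}\approx\frac{3.2\,E_R}{\mu^2},\qquad
\gamma_{\min}\approx4.6\,|\mu|\,\frac{\epsilon^2U^2}{\omega_\perp}.
\tag{38}
$$

The minimum lies within the range of validity when $k|a|\ll|\mu|\ll\epsilon^{3/2}$. For a mismatch of one percent, $\tilde\Omega_c^{\rm opt}\approx3\times10^4E_R$, which is in the range studied in Ref. [7].

### H. Comparison with the numerical estimates

The formulas above account for four findings of Ref. [7]:

- The channel $DB_-$ dominates, because channels with two bright atoms are suppressed by $\eta^2$.
- The rate at fixed $U$ is proportional to $1/\omega_\perp$, as in Eq. (28).
- Summing over transverse modes weakens the dependence on intensity, as in Eq. (25).
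- The loss decreases with increasing $\Delta$. At $\Delta=\Omega_p$ and $\epsilon=0.1$, Eq. (31) gives a local factor between $0.19$ and $0.86$, consistent with the reported factor of about one half.

The fitted exponents are not reproduced quantitatively. We find $-1/2$ for the total rate, against $-0.61$ and $-0.89$. For the lowest transverse mode we find $-3/2$, against about $-3.2$. At $\Delta=-\Omega_p$, Eq. (31) allows an enhancement of at most $2.7$, against the reported $5$ to $8$.

Those data are not deep in the asymptotic regime. At $\tilde\Omega_c=4\times10^4E_R$ one has $\eta\approx0.3$ on resonance and $\eta\approx0.5$ at $\Delta=-\Omega_p$.

A likely source of the excess is a transition in which the barrier, rather than the partner atom, supplies the momentum. Such transitions are smaller than any power of $\eta$ and are absent from our expansion. Landau's semiclassical estimate [20] for them is

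$$
\exp\Big[-\frac{2\sqrt2}\eta\int_0^1(1-y^2)^{1/4}dy\Big]\approx e^{-2.5/\eta}.
$$

Its logarithmic slope in $\tilde\Omega_c$ is about $-4$ at these parameters. This suggests an explanation of the steeper fits, but we have not verified it.

## IV. Conclusions and outlooks

We have expressed the collisional loss in a dark-state lattice through the complex scattering length (1). The loss arises because the relative motion of two atoms at distance $1/\kappa$ is too fast to be adiabatic. Its rate is the integral of the contact density, the dark-state potential and a known function of the laser parameters. This replaces the numerical two-atom estimate by a formula that applies to correlated states and beyond the Born approximation.

Three practical consequences follow. Additional laser power is best spent on positive detuning. A Mott insulator is only partly protected, because neighbors collide inside the barriers. On resonance, even a small mismatch of scattering lengths limits the benefit of raising the intensity.

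The result is asymptotic in $\eta$, and a numerical test at smaller $\eta$ would be useful. For heavy atoms, $1/q$ can be shorter than the range of the interaction, and Eq. (33) must then be evaluated with a realistic potential. Like Ref. [7], the model omits the resonant dipole interaction between ground-state and excited atoms. For an optical transition, this interaction can cause additional light-assisted loss [2]. Including it in the bright-channel Hamiltonian of Eq. (15) is the natural next step.
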